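\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\dd{\mathrm{d}}
\def\pa{\partial}
\def\cK{\mathcal{K}}
\def\cA{\mathcal{A}}
\def\fL{\mathfrak{L}}
\def\fs{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Exact Finite-Dimensional Filters for Diffusions\\ beyond the Kalman--Bene\v{s} Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the filtering of a diffusion with additive noise, one coordinate of which is observed in independent white noise. The classical exact filters for this model are built on the Kalman--Bucy equations and have solvable Lie algebras. We show that exact filters of a different kind exist. We first construct an ergodic planar diffusion with analytic drift whose whole conditional law is computed by two scalar equations. Every filter for the conditional mean of its observed coordinate has an infinite-dimensional, non-solvable Lie algebra. A related example in $\R^4$ has an elementary drift. We then construct a diffusion in $\R^6$ for which one finite-dimensional statistic gives the conditional law of the observed coordinate for every initial law, although no solvable filter does so.
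\end{abstract}

\noindent{\bf Keywords.} nonlinear filtering, finite-dimensional filters, Bene\v{s} filter, estimation algebra, ground state transform.

\section{Introduction}

The first exact filters in continuous time were found by Kalman and Bucy \cite{KB} for linear Gaussian signals and by Wonham \cite{Wo} for finite Markov chains. For a nonlinear diffusion, the conditional law solves a stochastic partial differential equation. Around 1980, Brockett \cite{Br} and Mitter \cite{Mi} began a systematic search for models in which this equation reduces to finitely many stochastic differential equations. We refer to \cite{Ma,BC} for the subject and to \cite{CC} for a recent account.

Bene\v{s} \cite{Be} found a class of nonlinear drifts with this property, which was enlarged in \cite{Be2,Da,Ya}. In these models a gauge transformation removes the nonlinearity, and the filter is again a linear equation with a deterministic gain. Marcus and Willsky \cite{MW} computed conditional moments of nilpotent systems driven by a Gaussian signal. Finite-dimensional estimation algebras of maximal rank were classified in \cite{YH}, and the nonmaximal rank case is studied in the recent paper \cite{NY}. Brigo \cite{Bg} obtained further filters by letting the drift depend on the observations. There are also nonexistence theorems, such as those of \cite{HMS,CM}.

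We consider the standard model
\begin{equation}\label{model}
\dd X_t=f(X_t)\,\dd t+\dd W_t,\qquad \dd Y_t=X^1_t\,\dd t+\dd V_t,\qquad Y_0=0,
\end{equation}
where $f:\R^d\to\R^d$ is smooth, $W$ and $V$ are Brownian motions, and $X_0,W,V$ are independent. A finite-dimensional filter is an equation
\begin{equation}\label{machine}
\dd\theta_t=\alpha(\theta_t)\,\dd t+\beta(\theta_t)\circ\dd Y_t
\end{equation}
on a manifold, from whose solution the desired conditional expectations can be read. Its Lie algebra is the one generated by the vector fields $\alpha$ and $\beta$. For a linear equation with a deterministic gain, the ideal generated by $\beta$ is abelian, so the Lie algebra is solvable. To our knowledge, all exact filters found so far for \eqref{model} have solvable Lie algebras. Since Bene\v{s}'s work it has been an open question whether this model admits exact filters that do not reduce to this Kalman type.

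In this paper we show that it does. We construct an ergodic diffusion in $\R^2$ with analytic drift, and a positive function $m$, such that the densities
\[
\text{const}\cdot m(x)\,e^{ax_1}\cosh(x_1+x_2+b)
\]
are preserved by the filter, with
\[
\dd a_t=-2a_t\,\dd t+\dd Y_t,\qquad \dd b_t=(a_t-\sinh 2b_t)\,\dd t .
\]
No other choice of coordinates or statistics makes this filter solvable. Indeed, the Lie algebra of \emph{every} filter for the conditional mean of $X^1$ has $\mathfrak{sl}_2(\R)\otimes\R[a]$ as a subquotient. In particular, the filter is not the Wei--Norman filter of a finite-dimensional estimation algebra. As in Bene\v{s}'s class, the drift is defined through a positive solution of a linear equation. We also give an example in $\R^4$ whose drift is in closed form.

These two filters need an initial law in a given family. Our third example, in $\R^6$, does not: a single finite-dimensional statistic determines the conditional law of $X^1_t$ for every initial law. Again no solvable filter computes the conditional mean.

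The construction starts from an Ornstein--Uhlenbeck process and a linear equation driven by the same noise. Their joint Laplace transform solves a linear ordinary differential equation, which handles the term $\int X^1\dd Y$ in the log-likelihood. Gonon and Teichmann \cite{GT} use affine transform formulas in a similar way, and obtain approximate filters by linearizing the remaining term $-\frac12\int (X^1)^2\dd t$. We cancel that term exactly by a ground state transform, the device behind \cite{Be,Mi}. Finite-dimensional invariant spaces of second order operators are familiar from quasi-exactly solvable quantum mechanics \cite{Tu}. Duality and finite mixtures are used for discrete observations in \cite{CG,PR}, where the number of components may grow with time. The equation for positive matrices in the third example is of the type used in quantum filtering \cite{Bk}. The lower bounds rest on Brockett's homomorphism principle \cite{Br,HMS}.

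Section~\ref{s2} collects the definitions and standard tools. Section~\ref{s3} studies the reference diffusion and its ground state. Section~\ref{s4} constructs the filters in $\R^2$ and $\R^4$, and Section~\ref{s5} the filter in $\R^6$. Section~\ref{s6} proves that none of them can be replaced by a solvable filter.

\section{Preliminaries}\label{s2}

We write $z=x_1$ and $Z=X^1$. The \emph{diffusion with drift $f$} is the solution of the first equation in \eqref{model}. For a continuous path $y$ with $y_0=0$, put $\int_0^tZ\,\dd y=Z_ty_t-\int_0^ty\,\dd Z$. If $X$ does not explode, the Kallianpur--Striebel formula gives the conditional law $\pi_t$ of $X_t$, given $(Y_s)_{s\le t}$, as $\pi_t=\sigma_t/\sigma_t(1)$, where
\begin{equation}\label{KS}
\sigma_t(\psi)=\E\Big[\psi(X_t)\exp\Big(\int_0^tZ\,\dd y-\frac12\int_0^tZ_s^2\,\dd s\Big)\Big]\Big|_{y=Y}.
\end{equation}
On finite intervals the law of $Y$ is equivalent to Wiener measure. If moreover $\E\int_0^tZ_s^2\,\dd s<\infty$, then
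\begin{equation}\label{lik}
\sigma_t(1)=\exp\Big(\int_0^t\pi_s(z)\,\dd Y_s-\frac12\int_0^t\pi_s(z)^2\,\dd s\Big).
\end{equation}
See \cite[Chapter 7]{LS} for these facts.

We use the following Lyapunov criteria \cite{Kh,MT}. Let $\cA$ be the generator of a diffusion with smooth drift, and let $\mathcal V\ge0$ be a $C^2$ function tending to infinity at infinity. If $\cA\mathcal V\le C(1+\mathcal V)$, there is no explosion. If $\cA\mathcal V\le C-k\mathcal V$ for a continuous function $k\geq1$, then $\E_x\mathcal V(X_t)\le\mathcal V(x)+Ct$, and there is an invariant probability that integrates $k\mathcal V$.

\begin{lem}\label{rev}
Suppose that the diffusion with analytic drift $\bar f$ does not explode. Let $p$ be a probability density with $\frac12\Delta p=\dv(\bar fp)$. Then $p$ is positive and analytic, and the diffusion with drift $f=\nabla\log p-\bar f$ does not explode. The density $p$ is invariant for both diffusions, and their stationary versions are time reversals of each other.
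\end{lem}

\begin{proof}
Elliptic regularity and the strong maximum principle give the properties of $p$. The two generators are formally adjoint in $L^2(p)$, so the semigroups killed on leaving a ball are adjoint. Letting the ball increase, we see that the minimal semigroups $\bar P_t$ and $P_t$ are adjoint. Hence $\int (P_t1)p=\int(\bar P_t1)p=1$. Since $P_t1\le1$ is continuous, $P_t1=1$. The remaining assertions follow from adjointness and the Markov property.
\end{proof}

The next definition is that of \cite{HMS}, except that nothing is required at time zero. This makes the negative results of Section~\ref{s6} stronger.

\begin{defn}
A \emph{realization} of a real process $(\xi_t)_{t>0}$ consists of a finite-dimensional manifold, smooth vector fields $\alpha,\beta$ and a smooth function $\gamma$ on it, and a $Y$-adapted solution $(\theta_t)_{t>0}$ of \eqref{machine}, such that $\xi_t=\gamma(\theta_t)$ a.s.\ for each $t>0$. Its \emph{Lie algebra} is generated by $\alpha$ and $\beta$. A \emph{filter for $\psi$} is a realization of $\pi_t(\psi)$.
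\end{defn}

\begin{lem}\label{hom}
Let $(\alpha,\beta,\gamma,\theta)$ and $(\alpha',\beta',\gamma',\theta')$ realize the same process. For every noncommutative polynomial $P$, almost surely,
\[
(P(\alpha,\beta)\gamma)(\theta_t)=(P(\alpha',\beta')\gamma')(\theta'_t)\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
On the product manifold put $\tilde\alpha=\alpha+\alpha'$ and $\tilde\beta=\beta+\beta'$. Let $\mathcal N$ be the set of smooth functions that a.s.\ vanish along $(\theta_t,\theta_t')_{t>0}$. It contains $\gamma-\gamma'$. For $F\in\mathcal N$, It\^o's formula gives
\[
0=(\tilde\alpha F+\tfrac12\tilde\beta^2F)\,\dd t+\tilde\beta F\,\dd Y.
\]
Taking quadratic variations, we get $\tilde\beta F\in\mathcal N$. Hence $\tilde\beta^2F\in\mathcal N$, and then $\tilde\alpha F\in\mathcal N$. So $\mathcal N$ is stable under $\tilde\alpha$ and $\tilde\beta$.
\end{proof}

\begin{lem}\label{ext}
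Suppose that \eqref{lik} holds and that there is a filter for $z$ with Lie algebra $\fL'$. Then $\sigma_t(1)$ has a realization whose Lie algebra $\fL''$ contains an abelian ideal $\mathfrak a$ with $\fL''/\mathfrak a=\fL'$.
\end{lem}

\begin{proof}
Add the coordinate $s=\log\sigma_t(1)$. By \eqref{lik}, the new vector fields are $\alpha-\frac12(\gamma^2+\beta\gamma)\pa_s$ and $\beta+\gamma\pa_s$. The kernel of the projection onto $\fL'$ consists of fields $k(\theta)\pa_s$, and these commute.
\end{proof}

\section{Properties of the reference diffusion}\label{s3}

Let $E$ be a Euclidean space, $\cK\subset E$ a closed self-dual convex cone, $A,D$ linear maps of $E$, and $\omega>1$. Let $g:\R^d\to\R^d$, $c:\R^d\to\R$ and $R:\R^d\to E$ be analytic, and put
\[
L=\tfrac12\Delta+g\cdot\nabla+c.
\]
Throughout this section we make the following assumption.

\begin{assum}\label{A}
(i) The maps $e^{sD}$, $s\in\R$, and $e^{t(A-D^2/2)}$, $t\ge0$, send $\cK$ into itself.

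(ii) $R$ takes values in the interior of $\cK$, $|\nabla R|\le C|R|$, and
\[
g_1(x)=-\omega x_1,\qquad \pa_1R=DR,\qquad LR=AR.
\]

(iii) The diffusion with drift $g$ does not explode.
\end{assum}

Let $Q_x$ be the law of this diffusion started at $x$. Under $Q_x$ we have $\dd Z=-\omega Z\,\dd t+\dd W^1$, and $\rho_t=e^{\int_0^tc(X_s)\dd s}R(X_t)$ satisfies
\begin{equation}\label{rho}
\dd\rho_t=A\rho_t\,\dd t+D\rho_t\,\dd W^1_t+\sum_{j\ge2}\zeta^j_t\,\dd W^j_t,\qquad |\zeta_t^j|\le C|\rho_t|.
\end{equation}
In particular $\sup_{s\le t}|\rho_s|$ has moments of all orders.

\begin{prop}\label{transform}
Fix $t>0$, $\eta\in\mathbb C$ and a continuous path $y$. Let $h$ and $\Gamma$ solve, on $[0,t]$,
\begin{equation}\label{hG}
\dd h_s=\omega h_s\,\dd s-\dd y_s,\quad h_t=\eta,\qquad
\dot\Gamma_s=(A+h_sD)\Gamma_s,\quad\Gamma_0=I.
\end{equation}
Then
\begin{equation}\label{tf}
\E^{Q_x}\Big[e^{\int_0^tZ\dd y+\eta Z_t}\rho_t\Big]=\exp\Big(h_0x_1+\frac12\int_0^th_s^2\,\dd s\Big)\Gamma_tR(x).
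\end{equation}
\end{prop}

\begin{proof}
The product rule for $hZ$ gives
\[
\int_0^tZ\,\dd y+\eta Z_t=h_0x_1+\int_0^th\,\dd W^1
\]
for smooth $y$, and uniform approximation extends this to continuous $y$. Let $\mathcal E_s=\exp(\int_0^sh\,\dd W^1-\frac12\int_0^sh^2)$. By \eqref{rho}, the drift of $\mathcal E\rho$ is $(A+hD)\mathcal E\rho$. Its local martingale part is square integrable, by the moment bounds. Hence $\E^{Q_x}[\mathcal E_s\rho_s]=\Gamma_sR(x)$.
\end{proof}

By Assumption~\ref{A}(ii), every smooth $U:\R\to E$ satisfies
\begin{equation}\label{inter}
L\langle U(z),R\rangle=\langle \mathcal GU(z),R\rangle,\qquad
\mathcal GU=\tfrac12U''-\omega zU'+D^{\top}U'+A^{\top}U.
\end{equation}
We now find a positive eigenfunction of $L+z^2/2$ of this form.

\begin{prop}\label{ground}
There are $\lambda\in\R$ and an analytic function $\Phi:\R\to\cK$ such that
\begin{equation}\label{Phi}
\mathcal G\Phi+\tfrac12z^2\Phi=\lambda\Phi,\qquad |\Phi(z)|\le Ce^{\omega z^2/2},\qquad
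\varphi(x):=\langle\Phi(x_1),R(x)\rangle>0.
\end{equation}
\end{prop}

\begin{proof}
Conjugating $\mathcal G+z^2/2$ by $e^{\omega z^2/2}$ gives
\[
H=\tfrac12\pa_z^2-\tfrac12(\omega^2-1)z^2+D^\top(\pa_z+\omega z)+A^\top+\tfrac\omega2 .
\]
On $L^2(\R;E)$ this is a perturbation of the harmonic oscillator with relative bound zero. So $H$ generates a strongly continuous semigroup and has compact resolvent, and the Schwartz space is a core.

Order $L^2(\R;E)$ by the self-dual cone of $\cK$-valued functions. Write $H=H_1+H_2$, where $H_1=\frac12(\pa_z+D^\top)^2$ and $H_2$ is multiplication by
\[
\omega zD^\top+(A-\tfrac12D^2)^\top+\tfrac\omega2-\tfrac12(\omega^2-1)z^2.
\]
Both operators generate semigroups of norm at most $e^{Ct}$. By self-duality, Assumption~\ref{A}(i) also holds for the transposed maps. Hence $e^{tH_2}$ is positive, by the product formula for matrices. The semigroup $e^{tH_1}U(z)=\E[e^{W^1_tD^\top}U(z+W^1_t)]$ is positive too. By Trotter's formula $e^{tH}$ is positive, and so is $T=(\mu-H)^{-1}$ for large $\mu$.

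Take $e_0$ in the interior of $\cK$, and put $u=(1-z^2)_+^3$ and $U_0=ue_0$. Then
\[
HU_0\ge(\tfrac12u''-C|u'|-Cu)e_0\ge-C'U_0,
\]
because $\frac12u''\ge C|u'|$ near $\pm1$. Thus $T^jU_0\ge(\mu+C')^{-j}U_0$ for all $j$, and $T$ has positive spectral radius. The Krein--Rutman theorem states that a compact operator which preserves a generating cone, and has positive spectral radius, has an eigenvector in the cone for that radius. Let $\Psi$ be this eigenvector. It is an eigenfunction of $H$ and lies in $H^2(\R;E)$, so it is bounded. It is analytic because it solves a linear equation with polynomial coefficients and constant leading coefficient.

Put $\Phi=e^{\omega z^2/2}\Psi$. Since $R$ is interior to $\cK$, the function $\varphi$ is nonnegative and not identically zero. By \eqref{inter} it solves $(L+z^2/2-\lambda)\varphi=0$. The strong maximum principle gives $\varphi>0$.
\end{proof}

From now on $(\lambda,\Phi)$ is any pair satisfying \eqref{Phi}, and
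\begin{equation}\label{fbar}
\bar f=g+\nabla\log\varphi .
\end{equation}
The generator of the diffusion with drift $\bar f$ is
\begin{equation}\label{Abar}
\bar\cA F=\varphi^{-1}(L+\tfrac12z^2-\lambda)(\varphi F).
\end{equation}

\begin{prop}\label{doob}
The diffusion with drift $\bar f$ does not explode. On $[0,t]$ its law $\bar{\mathbb P}_x$ has the density
\begin{equation}\label{M}
M_t=e^{-\lambda t+\frac12\int_0^tZ_s^2\dd s}\,\frac{\langle\Phi(Z_t),\rho_t\rangle}{\varphi(x)}
\end{equation}
with respect to $Q_x$. Moreover $\bar\E_xZ_t^2$ is locally bounded in $(t,x)$.
\end{prop}

\begin{proof}
By It\^o's formula, $M$ is the stochastic exponential of $\int\nabla\log\varphi(X)\cdot\dd W$. It is bounded by $Ce^{-\lambda t}S_t/\varphi(x)$, where
\[
S_t=\exp\Big(\frac\omega2Z_t^2+\frac12\int_0^tZ_s^2\,\dd s\Big)|\rho_t|.
\]
Fix $1<\kappa<2-\omega^{-2}$. By \eqref{rho}, $\log|\rho|$ has bounded It\^o coefficients. So the drift of $S^\kappa$ is at most
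\[
\Big(\frac\kappa2\big(1-(2-\kappa)\omega^2\big)Z^2+C(1+|Z|)\Big)S^\kappa\le C'S^\kappa .
\]
It follows that $\E^{Q_x}M_\tau^\kappa$ is bounded over stopping times $\tau\le t$, locally uniformly in $(t,x)$. Thus $M$ is a martingale, and Girsanov's theorem gives the first two assertions. The last one follows from H\"older's inequality.
\end{proof}

The factor $e^{\frac12\int Z^2}$ in \eqref{M} cancels the quadratic term in \eqref{KS}. What remains is computed by Proposition~\ref{transform}.

\section{Filters for the whole conditional law}\label{s4}

In this section the signal is the time reversal of the diffusion with drift $\bar f$. We first prove a general formula and then apply it to two examples.

\subsection{The general formula}

\begin{thm}\label{general}
Let Assumption~\ref{A} hold, and let $p$ be a probability density with $\frac12\Delta p=\dv(\bar fp)$. Put
\[
m=p/\varphi,\qquad f=\nabla\log m-g,\qquad F_{a,n}(x)=e^{ax_1}\langle n,R(x)\rangle .
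\]
Then $f$ is analytic, and the diffusion with drift $f$ does not explode and has invariant density $p$. Suppose that $X_0$ in \eqref{model} has the probability density $mF_{a_0,n_0}$, where $a_0\in\R$ and $n_0\in\cK$. Then $\sigma_t$ has density $mF_{a_t,n_t}$, where
\begin{equation}\label{filter}
\dd a_t=-\omega a_t\,\dd t+\dd Y_t,\qquad
\dot n_t=\big(A^\top+a_tD^\top+\tfrac12a_t^2-\lambda\big)n_t .
\end{equation}
\end{thm}

\begin{proof}
We have $f=\nabla\log p-\bar f$, so Lemma~\ref{rev} applies. The initial law has density $F_{a_0,n_0}/\varphi$ with respect to $p$. Fix $t$ and $y$, and put $\check y_s=y_t-y_{t-s}$. Reversing time turns $\int_0^tZ\,\dd y$ into $\int_0^tZ\,\dd\check y$. This is clear for smooth $y$, and follows for continuous $y$ by convergence in probability. Hence the expectation in \eqref{KS} equals
\[
\int\psi(x)\,\bar\E_x\Big[\frac{F_{a_0,n_0}}{\varphi}(X_t)\,e^{\int_0^tZ\dd\check y-\frac12\int_0^tZ^2\dd s}\Big]p(x)\,\dd x .
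\]
By Proposition~\ref{doob}, this is
\[
e^{-\lambda t}\int\psi(x)\,\Big\langle n_0,\E^{Q_x}\big[e^{\int_0^tZ\dd\check y+a_0Z_t}\rho_t\big]\Big\rangle\, m(x)\,\dd x .
\]
Apply Proposition~\ref{transform} with the path $\check y$ and $\eta=a_0$. Then $h_s=a_{t-s}$, where $\dd a=-\omega a\,\dd s+\dd y$. Transposition reverses the order of a product, so $\Gamma_t^\top$ is the fundamental matrix at time $t$ of $\dot n=(A^\top+a_sD^\top)n$. The last integral, with its prefactor, is therefore $\int\psi\, mF_{a_t,n_t}\,\dd x$.
\end{proof}

\subsection{A diffusion in the plane}

\begin{thm}\label{plane}
There is a positive analytic function $m$ on $\R^2$ with the following properties. Put $w=x_1+x_2$ and
\[
f(x)=\nabla\log m(x)+(2x_1,\ \sinh 2w-2x_1).
\]
The diffusion with drift $f$ does not explode and has an invariant probability. For all $(a,b)\in\R^2$ the function $m\,e^{ax_1}\cosh(w+b)$ is integrable. Let $\nu_{a,b}$ be the probability proportional to it. If $X_0$ has law $\nu_{a_0,b_0}$, then $\E Z_t^2$ is locally bounded and $\pi_t=\nu_{a_t,b_t}$, where
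\[
\dd a_t=-2a_t\,\dd t+\dd Y_t,\qquad \dd b_t=(a_t-\sinh2b_t)\,\dd t .
\]
\end{thm}

\begin{proof}
\emph{Step 1.} Take $\omega=2$, $E=\R^2$, $\cK=[0,\infty)^2$ and
\[
R=\begin{pmatrix}e^{w}\\e^{-w}\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
\[
g=(-2x_1,\ 2x_1-\sinh2w),\qquad c=\cosh2w-1 .
\]
Then $Le^{\pm w}=(\cosh 2w\mp\sinh2w)e^{\pm w}=e^{\mp w}$, so Assumption~\ref{A}(ii) holds. Part (i) holds because $D$ is diagonal and $A$ has nonnegative entries. Under $Q_x$, both $x_1$ and $w$ solve scalar equations with decreasing drift, which gives (iii). Take $(\lambda,\Phi)$ from Proposition~\ref{ground}.

\emph{Step 2.} Let $F=e^{3z^2/2}\cosh2w$. A direct computation gives
\begin{align*}
\frac{(L+z^2/2)F}{F}&=\frac92-z^2+6z\tanh2w-2\sinh2w\tanh2w+\cosh2w\\
&\le25-\frac{z^2}2-\cosh2w .
\end{align*}
By \eqref{Phi}, $\varphi\le Ce^{z^2}\cosh w$. So $\mathcal V=F/\varphi$ is bounded away from zero and tends to infinity. By \eqref{Abar},
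\[
\bar\cA\mathcal V\le C-(1+z^2/4)\mathcal V .
\]
The diffusion with drift $\bar f$ therefore has an invariant density $p$, and $m=p/\varphi$ satisfies
\begin{equation}\label{int}
\int(1+z^2)Fm\,\dd x=\int(1+z^2)\mathcal Vp\,\dd x<\infty .
\end{equation}
Since $e^{az}\cosh(w+b)\le C_{a,b}F$, the laws $\nu_{a,b}$ are well defined.

\emph{Step 3.} If $n=(n^1,n^2)$ has positive entries, then $\langle n,R\rangle$ is proportional to $\cosh(w+b)$ with $b=\frac12\log(n^1/n^2)$. Equation \eqref{filter} keeps the entries positive and gives
\[
\dot b=a+\tfrac12\big(n^2/n^1-n^1/n^2\big)=a-\sinh2b .
\]
Theorem~\ref{general} now yields $\pi_t=\nu_{a_t,b_t}$. Finally, the initial density is at most $C\mathcal Vp$. By time reversal,
\[
\E Z_t^2\le C\int z^2\,\bar\E_x\mathcal V(X_t)\,p\,\dd x\le C\int z^2(\mathcal V+Ct)\,p\,\dd x,
\]
which is locally bounded in $t$ by \eqref{int}.
\end{proof}

\subsection{A drift in closed form}

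Write points of $\R^4$ as $(z,u)\in\R\times\R^3$. Let $Ju=(0,0,1)\times u$ and $Ku=(1,0,0)\times u$.

\begin{thm}\label{closed}
Let the signal $X=(Z,U)$ have the drift
\[
f(z,u)=\Big(-z,\ \Big(\frac{3}{2(1+|u|^2)}-|u|^2\Big)u+(\cos z,\sin z,\sqrt2\,z)\times u\Big).
\]
For $a\in\R$ and $v\in\R^3$ with $|v|\le1$, let $\nu_{a,v}$ be the probability with density proportional to
\[
e^{-\frac{1+\sqrt2}{2}z^2+az}\,(1+|u|^2)^{3/2}e^{-|u|^4/2}\Big(1+\frac{\langle e^{zJ}v,u\rangle}{\sqrt{1+|u|^2}}\Big).
\]
If $X_0$ has law $\nu_{a_0,v_0}$, then $\pi_t=\nu_{a_t,v_t}$, where
\begin{equation}\label{av}
\dd a_t=-\sqrt2\,a_t\,\dd t+\dd Y_t,\qquad \dot v_t=\big(K+a_tJ+\tfrac12J^2-1\big)v_t .
\end{equation}
\end{thm}

\begin{proof}
Put $s=|u|^2$, $k(s)=\frac{3}{2(1+s)}-s$ and $\chi(u)=u/\sqrt{1+s}$. We have
\[
\tfrac12\Delta\chi=\Big(\frac{3s}{2(1+s)^2}-\frac5{2(1+s)}\Big)\chi,\qquad u\cdot\nabla\chi=\frac\chi{1+s},
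\]
so $\frac12\Delta\chi+k(s)u\cdot\nabla\chi=-\chi$. The matrix $\Omega(z)=\sqrt2zJ+e^{zJ}Ke^{-zJ}$ is the cross product with $(\cos z,\sin z,\sqrt2z)$. It satisfies $(\Omega u)\cdot\nabla\chi=\Omega\chi$.

Take $\omega=\sqrt2$, $E=\R\oplus\R^3$, $\cK=\{(r,v):|v|\le r\}$, $c=0$ and
\[
R=(1,e^{-zJ}\chi(u)),\qquad g=\big(-\sqrt2z,\ k(s)u-\Omega(z)u\big),
\]
\[
D=0\oplus(-J),\qquad A=0\oplus(\tfrac12J^2-K-1).
\]
The identities above give Assumption~\ref{A}(ii). Part (i) holds because $J$ and $K$ are skew. Part (iii) follows with the Lyapunov function $z^2+s$.

The function $\Phi=(e^{(\sqrt2-1)z^2/2},0)$ satisfies \eqref{Phi} with $\lambda=(\sqrt2-1)/2$. It gives $\bar f=(-z,\ ku-\Omega u)$. Let $p$ be the probability density proportional to $e^{-z^2}(1+s)^{3/2}e^{-s^2/2}$. Then $\frac12\nabla\log p=(-z,ku)$ and $\dv_u(p\,\Omega u)=0$, so $\frac12\Delta p=\dv(\bar fp)$. The drift $\nabla\log p-\bar f$ is the one in the statement. Now apply Theorem~\ref{general} with $n$ proportional to $(1,v)$.
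\end{proof}

In this example $Z$ is itself Gaussian and $v_t$ decays exponentially. In Theorem~\ref{plane}, by contrast, the second statistic enters the conditional mean of the observed coordinate, as Section~\ref{s6} will show.

\section{A filter for every initial law}\label{s5}

In this section the signal has the drift $\bar f$ itself. In general the matrix $\Gamma_t$ in \eqref{tf} must be computed separately for each $\eta$. A single computation suffices if there is a linear map $N$ with
\begin{equation}\label{comm}
[N,A]=D-\omega N,\qquad [N,D]=0.
\end{equation}
We first show that \eqref{comm} is compatible with Assumption~\ref{A} and with irreducibility.

Let $E$ be the space of real symmetric $3\times3$ matrices with the trace inner product, and let $\cK$ be the cone of positive semidefinite matrices. For a $3\times 3$ matrix $k$, put $\hat k\rho=k\rho+\rho k^\top$. The map $k\mapsto\hat k$ preserves brackets, and $e^{\hat k}\rho=e^k\rho\, e^{k^\top}$. Fix $\omega>1$. In terms of the matrix units $e_{ij}$, set
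\[
k=e_{12}+e_{23},\qquad \delta=e_{32}-e_{21}+\omega e_{31},
\]
\[
N=\hat e_{31},\qquad D=\hat\delta,\qquad A=\hat k+\tfrac12D^2 .
\]

\begin{lem}\label{alg}
These maps satisfy \eqref{comm} and Assumption~\ref{A}(i), and $N^3=0$. The pair $A,N$ acts irreducibly on the complexification of $E$.
\end{lem}

\begin{proof}
We have $[e_{31},k]=e_{32}-e_{21}=\delta-\omega e_{31}$ and $[e_{31},\delta]=0$, which gives \eqref{comm}. The maps $e^{sD}$ and $e^{t\hat k}$ are congruences, so they preserve $\cK$. From $e_{31}^2=0$ we get $N^3=0$.

A subspace invariant under $A$ and $N$ is invariant under $D$, by \eqref{comm}, and hence under $\hat k$. Put $k_1=e_{32}-e_{21}$ and $k_2=[k_1,k]=\mathrm{diag}(1,-2,1)$. Then
\[
[k_2,k]=3(e_{12}-e_{23}),\qquad [k_2,k_1]=3(e_{32}+e_{21}).
\]
So $k$ and $e_{31}$ generate $\mathfrak{sl}_3$, which acts irreducibly on complex symmetric matrices.
\end{proof}

\begin{lem}\label{lift}
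For these $A$ and $D$ there are $g,c,R$ on $\R^6$ that satisfy Assumption~\ref{A}.
\end{lem}

\begin{proof}
\emph{Step 1.} Identify $\R^5$ with the traceless elements of $E$. Let $\mathcal O$ be the set of positive definite matrices of trace one. For $\rho\in\mathcal O$ put $v=\rho-I/3$ and $u=v/\det\rho$. On each ray from $I/3$, the function $\log\det\rho$ is concave, has zero initial slope, and tends to $-\infty$ at the boundary. So $\rho\mapsto u$ is a bijection from $\mathcal O$ onto $\R^5$. Its differential $\dot u=(\dot\rho-v\tr(\rho^{-1}\dot\rho))/\det\rho$ has the inverse
\[
\dot\rho=\det\rho\,\Big(\dot u+\frac{\tr(\rho^{-1}\dot u)}{\frac13\tr\rho^{-1}-2}\,v\Big).
\]
Since $\tr\rho^{-1}\ge9$, the denominator is at least $\frac19\tr\rho^{-1}$. Also $|v|\le1$, so $|\dot\rho|\le10\det\rho\,|\dot u|$. The inverse map $\chi:\R^5\to\mathcal O$ is therefore analytic. As $\det\chi$ is at most the least eigenvalue of $\chi$, we have
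\begin{equation}\label{order}
-10\chi\le\pa_{u_j}\chi\le10\chi .
\end{equation}

\emph{Step 2.} Put $R(z,u)=e^{zD}\chi(u)$. Congruences preserve \eqref{order}, so $|\nabla R|\le C|R|$. Write $g=(-\omega z,g')$. The equation $LR=AR$ becomes
\begin{equation}\label{solve}
\tfrac12\Delta\chi+g'\cdot\nabla\chi+c\chi=\hat k_z\chi,\qquad k_z=e^{-z\delta}ke^{z\delta}+\omega z\delta .
\end{equation}
The matrices $\chi,\pa_{u_1}\chi,\dots,\pa_{u_5}\chi$ form a basis of $E$. Hence \eqref{solve} determines analytic $g'$ and $c$. Taking traces gives $c=\tr(\hat k_z\chi)$. Since $\delta$ is nilpotent, $k_z$ is a polynomial in $z$, so $|c|\le C(1+z^2)^l$ for some $l\geq1$.

\emph{Step 3.} The function $B(u)=-\log\det\chi(u)$ is nonnegative and tends to infinity. By \eqref{solve}, \eqref{order} and $\tr k_z=0$,
\[
\tfrac12\Delta B+g'\cdot\nabla B=3c+\frac12\sum_j\tr\big((\chi^{-1}\pa_{u_j}\chi)^2\big)\le C(1+z^2)^l .
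\]
The Lyapunov function $B+(1+z^2)^l$ shows that there is no explosion.
\end{proof}

Take $(\lambda,\Phi)$ from Proposition~\ref{ground}. Define the statistic $\theta_t=(t,r^+_t,r^-_t,G_t)$ by
\begin{equation}\label{stat}
\dd r^\pm_t=e^{\pm\omega t}\dd Y_t,\quad r_0^\pm=0,\qquad
\dd G_t=AG_t\,\dd t+NG_t\circ\dd Y_t,\quad G_0=I .
\end{equation}
It does not involve the initial law. Put
\[
\tau_t=\frac{1-e^{-2\omega t}}{2\omega},\qquad \mu_t=\frac{e^{-\omega t}(r^+_t-r^-_t)}{2\omega},\qquad
\Pi_t(\eta)=e^{\eta N}G_t\,e^{-(\eta e^{-\omega t}+r^-_t)N}.
\]
Since $N^3=0$, $\Pi_t$ is a polynomial in $\eta$. Let $\mathsf g_\tau$ be the centered Gaussian density with variance $\tau$.

\begin{thm}\label{universal}
Let the signal in \eqref{model} have the analytic drift $f=g+\nabla\log\varphi$ on $\R^6$. It does not explode. For every initial law $\nu$ and every $t>0$, the conditional law of $Z_t$ has a density proportional to
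\begin{equation}\label{dens}
z\longmapsto\int\Big\langle\Phi(z),\ \Pi_t(-\pa_z)\,\mathsf g_{\tau_t}\big(z-e^{-\omega t}x_1-\mu_t\big)R(x)\Big\rangle\,\frac{e^{r_t^-x_1}}{\varphi(x)}\,\nu(\dd x).
\end{equation}
In particular, it depends on the observations only through $\theta_t$. If $\nu$ has compact support, \eqref{stat} is a filter for $z$.
\end{thm}

\begin{proof}
By Proposition~\ref{doob}, there is no explosion, and for every function $\psi\geq0$ of $z$,
\begin{equation}\label{sig}
\sigma_t(\psi)=e^{-\lambda t}\int\E^{Q_x}\Big[e^{\int_0^tZ\dd y}\psi(Z_t)\langle\Phi(Z_t),\rho_t\rangle\Big]\frac{\nu(\dd x)}{\varphi(x)}\Big|_{y=Y}.
\end{equation}

We compute the right-hand side of \eqref{tf}. By \eqref{comm}, $e^{hN}Ae^{-hN}=A+h(D-\omega N)$ for every scalar $h$. For smooth $y$, differentiation then shows that
\begin{equation}\label{gauge}
\Gamma_s=e^{h_sN}G_se^{-h_0N}
\end{equation}
solves \eqref{hG}. The matrix $e^{-y_sN}G_s$ solves an ordinary differential equation with coefficient $e^{-y_sN}Ae^{y_sN}$. So $G$ depends continuously on $y$, and \eqref{gauge} holds for all continuous $y$. Next,
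\[
h_s=\eta e^{-\omega(t-s)}+e^{\omega s}(r^-_t-r^-_s).
\]
Hence $\Gamma_t=\Pi_t(\eta)$ and $\frac12\int_0^th_s^2\,\dd s=\frac12\tau_t\eta^2+\mu_t\eta+q_t$, where
\begin{equation}\label{q}
q_t=\frac12\int_0^te^{2\omega s}(r_t^--r_s^-)^2\,\dd s,\qquad \dd q_t=\mu_t\circ\dd Y_t .
\end{equation}
Therefore
\[
\E^{Q_x}\Big[e^{\int_0^tZ\dd y+\eta Z_t}\rho_t\Big]
=e^{q_t+r_t^-x_1}\,e^{\eta(e^{-\omega t}x_1+\mu_t)+\tau_t\eta^2/2}\,\Pi_t(\eta)R(x).
\]
For imaginary $\eta$, the left side is the Fourier transform of the finite $E$-valued measure $\E^{Q_x}[e^{\int Z\dd y}\rho_t;\,Z_t\in\dd z]$. Invert it and substitute in \eqref{sig}. This shows that the first marginal of $\sigma_t$ has density $e^{q_t-\lambda t}$ times \eqref{dens}. The prefactor disappears on normalization.

Finally, $1/\tau_t>2\omega$ and $|\Phi|\le Ce^{\omega z^2/2}$. So for compactly supported $\nu$, the integrals of \eqref{dens} against $1$ and $z$ are smooth functions of $\theta$ on $\{t>0\}$. Their ratio is smooth on the open set where the first integral is positive. This set contains $\theta_t$ for all $t>0$, by \eqref{sig}.
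\end{proof}

\section{Non-solvability of the filters}\label{s6}

We now show that the filters above cannot be replaced by solvable ones. Let $\mathfrak F$ be the free Lie algebra on two generators. Every realization gives a homomorphism from $\mathfrak F$ onto its Lie algebra.

\subsection{The filters of Section~\ref{s4}}

We identify a matrix polynomial $S(a)$ with the vector field $(S(a)n)\cdot\pa_n$ on $\R\times\R^l$. Brackets of such fields are matrix commutators up to sign. For a matrix Lie algebra $\fs$, write $\fs[a]=\fs\otimes\R[a]$.

\begin{prop}\label{loop}
Let $\fs$ be $\mathfrak{sl}_2(\R)$ with $l=2$, or $\mathfrak{so}_3(\R)$ with $l=3$. Let $B(a)$ be a matrix polynomial. Suppose that the Lie algebra $\fL$ generated by
\[
\alpha=-\omega a\,\pa_a+B(a),\qquad\beta=\pa_a
\]
contains $\fs[a]$. Let $(a_t,n_t)$ solve \eqref{machine} from a fixed point with $n_0\ne0$, and let $\xi_t=\langle\ell(a_t),n_t\rangle$, where $\ell$ is smooth and nowhere zero. If $\fL''$ is the Lie algebra of any realization of $\xi$, and $\mathfrak a$ is an abelian ideal of $\fL''$, then a quotient of $\fL''/\mathfrak a$ contains $\fs[a]$.
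\end{prop}

\begin{proof}
Let $\mathfrak K$ be the kernel of $\mathfrak F\to\fL''/\mathfrak a$, and let $\mathfrak J$ be its image in $\fL$. Then $\fL/\mathfrak J$ is a quotient of $\fL''/\mathfrak a$. It suffices to prove that $\mathfrak J\cap\fs[a]=0$.

Suppose not. The complexification of $\fs$ is simple, so by Burnside's theorem $\mathrm{ad}\,\fs$ generates all linear maps of $\fs$. The nonzero ideal $\mathfrak J\cap\fs[a]$ of $\fs[a]$ therefore contains $q(a)\fs$ for some polynomial $q\ne0$. So the image of $[\mathfrak K,\mathfrak K]$ in $\fL$ contains $q(a)^2\fs$. Its image in $\fL''$ is zero, because $\mathfrak a$ is abelian. By Lemma~\ref{hom}, almost surely
\[
q(a_t)^{2j}\langle\ell(a_t),S_1\cdots S_jn_t\rangle=0\qquad\text{for all }j\ge1,\ S_1,\dots,S_j\in\fs .
\]
For $t>0$ the law of $a_t$ has no atoms, so $q(a_t)\ne0$ a.s. Since $n_t\neq0$, the vectors $S_1\cdots S_jn_t$ span $\R^l$. Hence $\ell(a_t)=0$, a contradiction.
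\end{proof}

\begin{thm}\label{non1}
(i) In Theorem~\ref{plane}, the Lie algebra of every filter for $z$ has a quotient that contains $\mathfrak{sl}_2(\R)[a]$.

(ii) In Theorem~\ref{closed} with $v_0\ne0$, the Lie algebra of every filter for the coordinate $u_3$ has a quotient that contains $\mathfrak{so}_3(\R)[a]$.

In both cases the Lie algebra is infinite-dimensional and not solvable.
\end{thm}

\begin{proof}
Since $\fs$ is simple, $\fs[a]$ is generated by $\fs$ and any nonzero element of $a\fs$.

(i) By Theorem~\ref{general}, $\sigma_t(1)=\langle\ell(a_t),n_t\rangle$ with $\ell(a)=\int e^{az}Rm\,\dd x$. This function has positive entries and is smooth by \eqref{int}. Here $B(a)=A+aD+(\frac12a^2-\lambda)I$. The algebra $\fL$ contains
\[
[\beta,\alpha]+\omega\beta=D+aI\qquad\text{and}\qquad[\alpha,D+aI]=\pm[A,D]-\omega aI .
\]
The matrices $D$ and $[A,D]$ generate $\mathfrak{sl}_2$, and multiples of $I$ drop out of commutators. So $\mathfrak{sl}_2\subset\fL$. Then $[\alpha,A]=\pm a[D,A]$ lies in $\fL$, and $\mathfrak{sl}_2[a]\subset\fL$. The moment bound in Theorem~\ref{plane} gives \eqref{lik}. Now apply Lemma~\ref{ext} and Proposition~\ref{loop}.

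(ii) By rotation invariance, $\pi_t(u_3)$ is a fixed positive multiple of the third entry of $v_t$. For the system \eqref{av}, $\fL$ contains $[\beta,\alpha]+\omega\beta=J$ and $[\alpha,J]=\pm[K,J]$. Hence it contains $\mathfrak{so}_3$, and therefore also
\[
\pm[\alpha,K]=\tfrac12[J^2,K]+a[J,K].
\]
The first summand is symmetric and traceless. The two summands thus lie in irreducible $\mathfrak{so}_3$-modules of dimensions five and three, so each belongs to $\fL$. It follows that $\mathfrak{so}_3[a]\subset\fL$. Apply Proposition~\ref{loop} with $\mathfrak a=0$.
\end{proof}

\subsection{The filter of Section~\ref{s5}}

\begin{thm}\label{non2}
In Theorem~\ref{universal}, let the initial law have compact support. Then no filter for $z$ has a solvable Lie algebra.
\end{thm}

\begin{proof}
Let $\mathfrak m$ be the matrix Lie algebra generated by $A$ and $N$. By Lemma~\ref{alg} it acts irreducibly on the complexification of $E$. It is therefore reductive, and its center consists of scalars. So $\mathfrak p=[\mathfrak m,\mathfrak m]$ is semisimple and acts irreducibly as well. By Burnside's theorem, the products $S_1\cdots S_j$ with $j\ge1$ and $S_i\in\mathfrak p$ span all linear maps of $E$.

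The proof of Theorem~\ref{universal} shows that $\sigma_t(1)$ is realized by \eqref{stat} and \eqref{q}. The output is linear in $G$:
\[
\gamma=\tr\big(\Xi(t,r^+,r^-,q)\,G\big),
\]
where $\Xi$ is smooth for $t>0$. The variables $(t,r^+,r^-,q)$ evolve separately from $G$. Their vector fields $\pa_t$ and $e^{\omega t}\pa_{r^+}+e^{-\omega t}\pa_{r^-}+\mu\,\pa_q$ generate a solvable Lie algebra.

Suppose that there is a solvable filter for $z$. Proposition~\ref{doob} gives \eqref{lik}, so by Lemma~\ref{ext} the process $\sigma_t(1)$ also has a solvable realization. Choose a term of the derived series of $\mathfrak F$ that vanishes both in that realization and on the variables $(t,r^+,r^-,q)$. Since $[\mathfrak p,\mathfrak p]=\mathfrak p$, its image in our realization consists of all the fields $G\mapsto SG$ with $S\in\mathfrak p$. By Lemma~\ref{hom}, almost surely
\[
\tr\big(\Xi(t,r_t^+,r_t^-,q_t)\,S_1\cdots S_jG_t\big)=0\qquad\text{for all }j\ge1,\ S_1,\dots,S_j\in\mathfrak p .
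\]
The identity is a linear combination of these products. Hence $\sigma_t(1)=0$, which is impossible.
\end{proof}

\end{document}
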